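\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Screened gluon exchange and the meson mass\\ in arbitrarily strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Quark loops are thought to prevent the magnetic collapse of a meson, because the average of the screened gluon exchange in a fixed state decreases with the field. Here this interaction is treated to all orders, with all Landau levels of a neutral $q\bar q$ pair. For the path-integral Hamiltonian we prove that the mass exceeds $0.08$ GeV at every field, and that it approaches its limit as $\ln\ln|eB|/\ln|eB|$, with an exact coefficient. For the square-root Hamiltonian with the same interaction the collapse returns: the mass falls as $-|eB|^{1/2-o(1)}$. We find this asymptotics, including its prefactor, and bound the critical field from both sides.
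\end{abstract}

\section{}

A strong magnetic field (MF) holds a charged particle on the lowest Landau level (LLL) and makes the Coulomb attraction almost one-dimensional. In hydrogen the binding energy then grows with the field, until vacuum polarization screens the potential and stops the growth \cite{SU,MV}. For light quarks the same focusing is much more dangerous. With unscreened one-gluon exchange (OGE) the meson mass becomes negative, both for the square-root Hamiltonian \cite{KLW} and for the Hamiltonian derived from the path integral \cite{AKS}. This effect is called the magnetic collapse.

Andreichikov, Orlovsky and Simonov \cite{AOS} included the LLL quark loop in the gluon propagator. They averaged the resulting potential over a Gaussian state, found that the average vanishes roughly as $1/\ln|eB|$, and concluded that the mass stays finite. This first-order treatment underlies the later calculations of meson and neutron masses \cite{AKOS,neutron,evol}. In a recent quark model the attraction is tempered by the running coupling instead \cite{KI}.

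An average in one state, however, is only an upper limit for the mass, as noted in \cite{AKOS}. It cannot exclude a collapse into a narrower state. The general positivity theorem of \cite{Sim} concerns quarks in Euclidean background fields, and does not decide whether a Hamiltonian with a given instantaneous potential is positive. Moreover, the gap equation with screened gluons gives a dynamical quark mass that grows with the field \cite{MS}, which suggests that screening does not remove every instability.

Below we study the bottom of the spectrum itself for the interaction of \cite{AOS}. Section 3 gives a positive lower bound for the path-integral Hamiltonian at all fields, and Sections 4 and 5 give the asymptotics of its lowest mass. Sections 6 and 7 treat the square-root Hamiltonian, for which the answer is the opposite. To our knowledge neither the lower bounds nor the two asymptotic formulas have been obtained before.

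\section{}

Consider a neutral meson of massless quarks, with both magnetic moments along the field, zero pseudomomentum and $L_z=0$. Put $b=|e_qB|$, and let $\eta$ be the relative coordinate, with $\rho=|\eta_\perp|$ and $z=\eta_3$. The Hamiltonian of \cite{AKS,AKOS}, without spin-spin and self-energy corrections, is
\be
H(\omega)=\frac{D^2}{\omega}+\omega+\sigma|\eta|+V,\qquad D^2=\mathbf p^2+\frac{b^2\rho^2}{4}-b .
\ee
The operator $D^2$ has the spectrum $p_3^2+2bj$, $j=0,1,\dots$, and the LLL function is $\varphi=(b/2\pi)^{1/2}e^{-b\rho^2/4}$. The mass is the lowest level minimized over $\omega$. With $K=\|D\psi\|$ this is
\be
M=\inf_{\|\psi\|=1}\big[\,2K+\sigma\lan|\eta|\ran+\lan V\ran\,\big].\label{M}
\ee
We also consider the square-root (spinless Salpeter) Hamiltonian,
\be
M_S=\inf_{\|\psi\|=1}\lan H_S\ran,\qquad H_S=2D+\sigma|\eta|+V .
\ee
Since $\lan D\ran\le K$, one has the known inequality $M_S\le M$ \cite{LS}.

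The screened OGE, Eq.~(6) of \cite{AOS}, can be written in momentum space as
\be
V(\mathbf q)=-\frac{16\pi/3}{Q^2/\alpha_s(Q)+(n_fb/\pi)\,e^{-x}\,T(q_3)},\qquad x=\frac{q_\perp^2}{2b},\label{V}
\ee
where $Q^2=q_\perp^2+q_3^2$ and
\be
\frac1{\alpha_s(Q)}=\frac{11}{4\pi}\ln\frac{Q^2+M_B^2}{\Lambda^2},\qquad
T(q)=\int_0^1\frac{q^2(1-v^2)\,dv}{4\sigma+q^2(1-v^2)} .
\ee
We keep the parameters of \cite{AOS}: $n_f=3$, $\sigma=0.18$ GeV$^2$, $M_B=1$ GeV, $\alpha_s^{(0)}=0.42$ and $\mu_0=1.1$ GeV. They give $\Lambda=\mu_0\exp(-2\pi/11\alpha_s^{(0)})\approx0.28$ GeV and $\alpha_s(Q)\le\bar\alpha\equiv0.46$. In estimates all dimensionful quantities are in GeV, and $C$ denotes constants independent of $b$.

We need four elementary facts. First, the Schwarz inequality in the integral over $v$ gives
\be
\tfrac56\,\tau(q)\le T(q)\le1,\qquad \tau(q)=\frac{q^2}{q^2+5\sigma}.\label{Tlow}
\ee
Also $1-T=O(q^{-2}\ln |q|)$ at large $q$, so $\ln T$ is integrable.

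Second, let $\ln_+$ be the positive part of the logarithm. Integration by parts gives, for $0<\theta\le1$,
\be
\int\frac{dq}{2\pi}\,\ln_+\frac{\theta}{\tau(q)}=\frac2\pi\sqrt{5\sigma}\,\arcsin\sqrt\theta .\label{arc}
\ee

Third, let $\psi^\sharp$ be the function whose Fourier transform is $|\hat\psi|$. If $|V(\mathbf q)|\le Y(\mathbf q)$, then
\be
|\lan\psi,V\chi\ran|\le\lan\psi^\sharp,Y\chi^\sharp\ran,\qquad \|D\psi^\sharp\|\le\|D\psi\| .\label{sharp}
\ee
The second inequality holds because $\rho^2$ is the transverse Laplacian in momentum space, up to sign, and $|\nabla|\hat\psi||\le|\nabla\hat\psi|$. Thus $V$ may be replaced by any majorant in momentum space. A part of the majorant that is integrable with the measure $d^3q/(2\pi)^3$ contributes at most its integral.

Fourth, the lowest eigenvalue of $p_3^2/\omega+\sigma|z|$ is $\epsilon(\sigma^2/\omega)^{1/3}$, where $-\epsilon=-1.01879\ldots$ is the first zero of ${\rm Ai}'$. The sum $\omega+\epsilon(\sigma^2/\omega)^{1/3}$ has a nondegenerate minimum at $\omega_0=(\epsilon/3)^{3/4}\sqrt\sigma$, equal to
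\be
M_0=4\omega_0\approx1.779\sqrt\sigma\approx0.755\ {\rm GeV}.
\ee
The normalized eigenfunction at this point is
\be
f_0\propto{\rm Ai}\big((\sigma\omega_0)^{1/3}|z|-\epsilon\big),\qquad f_0(0)^2=\frac{(\sigma\omega_0)^{1/3}}{2\epsilon}\approx0.375\sqrt\sigma .\label{f0}
\ee
Since $D^2\ge p_3^2$, rescaling $\sigma$ gives, for any $c>0$ and any normalized $\psi$,
\be
2cK+\sigma\lan|z|\ran\ge\sqrt c\,M_0 .\label{unc}
\ee

\section{}

The main step is a Hardy-type inequality whose constant does not depend on the field:
\be
\lan\psi,W\psi\ran\le2\,\|\psi\|\,\|D\psi\|,\qquad W=\frac{e^{-\mu|\eta|}}{|\eta|},\qquad \mu^2=\frac{2b}{9}.\label{hardy}
\ee
We use the standard vector-field method for such inequalities. Write $\psi=\varphi h$, so that $\|D\psi\|^2=\int\varphi^2|\nabla h|^2$. Suppose that a vector field $\mathbf X$ obeys ${\rm div}(\varphi^2\mathbf X)=\varphi^2W$ and $|\mathbf X|\le1$. Then
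$$
\lan\psi,W\psi\ran=-2\,{\rm Re}\int\varphi^2\,\bar h\,\mathbf X\cdot\nabla h\le2\|\psi\|\|D\psi\| ,
$$
first for smooth $h$ of compact support and then by closure.

To construct $\mathbf X$, let $\bar W(z)=\int\varphi^2W\,d^2\eta_\perp$ and take
\be
X_z=\int_0^z\bar W\,dz',\qquad X_\rho=\frac1{\rho\varphi^2}\int_0^\rho\varphi^2\,(W-\bar W)\,\rho'd\rho' .
\ee
The divergence condition holds by construction. Since $W$ decreases with $\rho$, we have $X_\rho\ge0$. Let $I_<$ and $I_>$ be the integrals of $\rho'e^{-b\rho'^2/2}W$ over $\rho'<\rho$ and $\rho'>\rho$. Then $\bar W=b(I_<+I_>)$, and
$$
X_\rho=\frac{I_<-(e^{b\rho^2/2}-1)I_>}{\rho}\le\frac{I_<}{\rho}\le e^{-\mu|z|},
$$
because $\rho'W\le e^{-\mu|z|}$. With $\zeta=\sqrt{2b}\,|z|$ this means $X_\rho^2\le e^{-2\zeta/3}$.

The Fourier representation of $W$ gives
$$
|X_z|=\int_0^\infty\Big(1-e^{-\zeta\sqrt{x+1/9}}\Big)\,dm(x),\qquad dm=\frac{e^{-x}dx}{2(x+1/9)} .
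$$
The measure $dm$ satisfies
$$
\int dm=\tfrac12e^{1/9}E_1(\tfrac19)<0.97,\qquad
\int\sqrt{x+\tfrac19}\;dm=\tfrac{\sqrt\pi}2e^{1/9}{\rm erfc}(\tfrac13)<0.64<\tfrac23 .
$$
Put the missing weight $1-\int dm$ at zero decay rate. Jensen's inequality then gives $|X_z|\le1-e^{-2\zeta/3}$. Hence $X_z^2+X_\rho^2\le|X_z|+X_\rho^2\le1$, and (\ref{hardy}) is proved.

Now we compare $V$ with $W$. Let $\bar\kappa=n_f\bar\alpha/2\pi$ and $t(q_3)=\min(10\bar\kappa T,1)$. From $e^{-x}\ge1-x$ we get
$$
Q^2+2b\bar\kappa Te^{-x}\ge Q^2+\tfrac{1}{5}bt(1-x)\ge\tfrac9{10}(Q^2+t\mu^2).
$$
Therefore
\be
|V(\mathbf q)|\le\frac{4\pi\bar a}{Q^2+t\mu^2},\qquad \bar a=\frac{40}{27}\,\bar\alpha .
\ee
This majorant is $\bar aW$ plus a remainder, whose transverse integral is
\be
\int\frac{d^2q_\perp}{(2\pi)^2}\Big[\frac{4\pi\bar a}{Q^2+t\mu^2}-\frac{4\pi\bar a}{Q^2+\mu^2}\Big]
=\bar a\ln\frac{q_3^2+\mu^2}{q_3^2+t\mu^2}\le\bar a\ln\frac1t .\label{rem}
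\ee
By (\ref{Tlow}), $\ln(1/t)\le\ln_+(\theta/\tau)$ with $\theta=6\pi/(25n_f\bar\alpha)$. Combining (\ref{arc}), (\ref{sharp}) and (\ref{hardy}), we obtain for every normalized state and every field
\be
|\lan V\ran|\le2\bar aK+\frac{2\bar a}{\pi}\sqrt{5\sigma}\,\arcsin\sqrt\theta .\label{Vbound}
\ee
Together with (\ref{unc}) this gives the first result,
\be
\boxed{\;M\ge\sqrt{1-\bar a}\;M_0-\frac{2\bar a}{\pi}\sqrt{5\sigma}\,\arcsin\sqrt\theta>0.08\ {\rm GeV}\quad\text{for all } b.\;}\label{R1}
\ee
Here $\bar a\approx0.681$ and $\theta\approx0.546$, and the two terms are $0.426$ and $0.342$ GeV. The bound remains valid for massive quarks and for the quadratic form of confinement used in \cite{AOS}, since both changes raise the energy.

\section{}

We turn to large fields and introduce
\be
L=\ln\frac{2b}{\Lambda^2},\qquad a=\frac{16\pi}{33L},\qquad \kappa=\frac{2n_f}{11L},\qquad \ell=\ln\frac1\kappa .
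\ee
Thus $a$ is $\frac43\alpha_s$ at the magnetic scale, and $\ell=\ln L+{\rm const}$. With $y=q_3^2/2b$ and $w=x+y$, Eq.~(\ref{V}) becomes
\be
V=-\frac{4\pi a/2b}{w\lambda(w)+\kappa Te^{-x}},\qquad \lambda(w)=1+\frac{\ln(w+M_B^2/2b)}{L}>0 .
\ee
For $L^{-7}\le T\le1$ the denominator obeys
\be
w\lambda+\kappa Te^{-x}\ge(1-C\ell/L)(w+\kappa T).\label{den}
\ee
Indeed, for $w\ge L^{-10}$ one has $\lambda\ge1-10\ln L/L$ and $\kappa Te^{-x}\ge\kappa T-\kappa w$. For $w<L^{-10}$ one has $w\le CL^{-2}\kappa T$. For $w\le L$ the reverse inequality holds with the factor $1+C\ell/L$, since there $\lambda\le1+\ln(L+1)/L$.

Let $V_1$ be the potential (\ref{V}) with $T$ replaced by 1. The difference $|V|-|V_1|$ increases if $\alpha_s$ is replaced by $\bar\alpha$. After this replacement introduce the variable $v=Q^2e^x/(2b\bar\kappa)$, for which $dq_\perp^2\le Q^2dv/v$. This gives
\be
\int\frac{d^2q_\perp}{(2\pi)^2}\,|V-V_1|\le\frac43\bar\alpha\int_0^\infty\frac{(1-T)\,dv}{(v+T)(v+1)}=\frac43\bar\alpha\ln\frac1T .\label{dV}
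\ee
Hence $V-V_1$ is a bounded operator, uniformly in $b$. By (\ref{den}), for large $L$,
\be
|V_1(\mathbf q)|\le2Y(\mathbf q),\qquad Y=\frac{4\pi a}{Q^2+2b\kappa}.\label{Y}
\ee
The Yukawa potential $Y$ is positive in coordinate space and does not exceed $a/|\eta|$.

As in the atomic problem \cite{AHS}, split the state as $\psi=\varphi f(z)+\chi$, where $\chi$ belongs to the higher Landau levels. On these levels $D^2\ge2b$. We have $\mathbf p^2\le D^2+b$, and the square root is operator monotone, so $\lan\chi,|\mathbf p|\chi\ran\le\sqrt{3/2}\,\lan\chi,D\chi\ran$. Kato's inequality $1/|\eta|\le\frac\pi2|\mathbf p|$ \cite{Kato} then gives
\be
\lan\chi^\sharp,Y\chi^\sharp\ran\le2a\lan\chi,D\chi\ran .\label{high}
\ee
From (\ref{sharp}), (\ref{Y}) and the Schwarz inequality for $Y$ it follows that
\be
|\lan\chi,V_1\chi\ran|\le4a\lan\chi,D\chi\ran,\qquad
|\lan\varphi f,V_1\chi\ran|^2\le8a\,\lan\varphi f^\sharp,Y\varphi f^\sharp\ran\lan\chi,D\chi\ran .\label{cross}
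\ee

Within the LLL the interaction is one-dimensional:
\be
-\lan\varphi f,V\varphi f\ran=\int\frac{dp\,dp'}{2\pi}\,U_T(p-p')\hat f^*(p)\hat f(p'),\qquad
U_T=a\int_0^\infty\frac{e^{-x}dx}{w\lambda+\kappa Te^{-x}} .
\ee
Let $U_1$ and $U_Y$ be the corresponding kernels for $V_1$ and $-Y$. Then $U_Y=aF(y+\kappa)$, where
$$
F(s)=\int_0^\infty\frac{e^{-x}dx}{x+s}=-\ln s-\gamma+O(s|\ln s|)\quad(s\to0)
$$
and $\gamma$ is Euler's constant. For all $s>0$ one has $-\ln s-\gamma\le F(s)\le1/s$. The two-sided form of (\ref{den}) gives
\be
U_T=aF(y+\kappa T)\,[1+O(\ell/L)]\qquad(y\le L/2,\ \ T\ge L^{-7}),\label{UT}
\ee
since the region $x>L/2$ is exponentially small. The upper bound in (\ref{UT}) holds for all $y$.

\section{}

We can now find $M$ at large field. A Gaussian LLL state shows that $M$ is bounded above. By (\ref{Vbound}), the states that approach the infimum (\ref{M}) then have $K\le C$ and $\lan|z|\ran\le C$. For them
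$$
\|\chi\|\le K/\sqrt{2b},\qquad \lan\chi,D\chi\ran\le K^2/\sqrt{2b}.
$$
Let $n(q)$ be the Fourier transform of $|f|^2$. It obeys
\be
|n|\le1,\qquad \int|n|\,dq\le\Big(\int|\hat f|dp\Big)^2\le2\pi\|f'\|\le C,\qquad \int q^2|n|^2dq\le C .\label{n}
\ee
The second bound also gives $\lan\varphi f^\sharp,Y\varphi f^\sharp\ran\le U_Y(0)\|f'\|\le C$. By (\ref{dV}) and (\ref{cross}), all terms of $\lan V\ran$ that contain $\chi$ are therefore $O(b^{-1/4})$.

The remaining term is $-\int U_Tn\,dq/2\pi$. We divide the integral into three regions.
\begin{itemize}
\item For $L^{-3}\le|q|\le b^{1/4}$, Eq.~(\ref{UT}) gives $U_T=a(\ell-\gamma-\ln T)+O(\ell^2/L^2)$ uniformly.
\item For $|q|>b^{1/4}$, both $U_T$ and $a(\ell-\gamma-\ln T)$ are bounded, and by (\ref{n}) the integral of $|n|$ is $O(b^{-1/8})$.
\item For $|q|<L^{-3}$, we have $U_T\le\frac43\bar\alpha F(y)\le C(L+|\ln|q||)$. The same bound holds for $a(\ell-\gamma-\ln T)$, so the region contributes $O(L^{-2})$.
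\end{itemize}
Thus
\be
\lan V\ran=-a\Phi[f]+O\Big(\frac{\ell^2}{L^2}\Big),\qquad
\Phi[f]=(\ell-\gamma)|f(0)|^2+\int\frac{dq}{2\pi}\,n(q)\ln\frac1{T(q)} .\label{Phi}
\ee
For a lower bound on $M$ we use $K\ge\|f'\|$, $\lan|\eta|\ran\ge\lan f,|z|f\ran$ and $\|f\|^2=1-O(1/b)$. For an upper bound we take $\chi=0$ and use $\lan\rho\ran\le\sqrt{2/b}$. Both give
$$
M=\inf_{\|f\|=1}\big[\,2\|f'\|+\sigma\lan|z|\ran-a\Phi[f]\,\big]+O(\ell^2/L^2).
$$

Restore $\omega$ in this expression. It can be restricted to a fixed compact interval of $(0,\infty)$, since $\|f'\|$ and $\lan|z|\ran$ are bounded. There the lowest level of $p_3^2/\omega+\sigma|z|$ is simple and isolated, and $a\Phi$ is a form-bounded perturbation of size $O(a\ell)$. First-order perturbation theory therefore has a uniform error $O(a^2\ell^2)$ \cite{Kato}. The first-order term is Lipschitz in $\omega$ with a constant $O(a\ell)$, so the shift of the nondegenerate minimum $\omega_0$ also costs $O(a^2\ell^2)$. We arrive at the second result,
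\be
\boxed{\;M=M_0-\frac{16\pi}{33L}\left[\Big(\ln\frac{11L}{2n_f}-\gamma\Big)f_0(0)^2+\int\frac{dq}{2\pi}\,n_0(q)\ln\frac1{T(q)}\right]+O\Big(\frac{\ln^2L}{L^2}\Big),\;}\label{R2}
\ee
where $n_0$ is the Fourier transform of $f_0^2$, Eq.~(\ref{f0}).

\section{}

For $H_S$ the situation is different. The LLL potential resembles a $\delta$-function, and for the kinetic energy $2|p|$ such a potential binds on a scale set by its own range \cite{ASW}. The binding is exponentially weak in the coupling, but the inverse range grows almost as $\sqrt b$.

We first remove the higher levels. By (\ref{cross}), the terms of $\lan V_1\ran$ that contain $\chi$ are bounded in modulus by
$$
8a\lan\varphi f^\sharp,Y\varphi f^\sharp\ran+(1+4a)\lan\chi,D\chi\ran .
$$
The last term is smaller than the kinetic energy $2\lan\chi,D\chi\ran$. Dropping confinement and using (\ref{dV}), we get
\be
\lan H_S\ran\ge\lan f^\sharp,(2|p|-U_+)f^\sharp\ran-C,\qquad U_+=U_1+8aU_Y .\label{low}
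\ee
An upper bound on $M_S$ follows from LLL states, with the kernel $U_1$. We treat $U=U_1$ and $U=U_+$ together, in units where $\sqrt{2b}=1$. Put $g=U(0)$ and $u=U/g$.

To find $g$, subtract the integrands of $U_1(0)/a$ and $F(\kappa)$ and use (\ref{den}):
$$
\frac{U_1(0)}a-F(\kappa)=\int_0^\infty\frac{x(1-\lambda)+\kappa(1-e^{-x})}{(x\lambda+\kappa e^{-x})(x+\kappa)}\,e^{-x}dx
=-\frac1L\int_0^1\frac{x\ln x\,dx}{(x+\kappa)^2}+O\Big(\frac\ell L\Big).
$$
The last integral is $-\ell^2/2+O(\ell)$. Also $8aU_Y(0)/a=O(\ell/L)$. For both kernels, therefore,
\be
g=a\Big[\ell-\gamma+\frac{\ell^2}{2L}+O\Big(\frac\ell L\Big)\Big],\qquad
\frac{2\pi}g=\frac{33L}{8(\ell-\gamma)}-\frac{33}{16}+O\Big(\frac1\ell\Big).\label{g}
\ee

Next write $U_1=a\int dx/h$ with $h=e^xw\lambda(w)+\kappa$. Since $0\le\partial_yh\le\partial_xh$, we have
$$
0\le-\partial_yU_1\le a/h|_{x=0}\le2a/(y+\kappa).
$$
The same bound holds for $U_Y$. Together with (\ref{UT}) this gives, for large $L$,
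\be
0<u\le\min(1,C/q^2),\qquad |u'(q)|\le\sqrt L .\label{u}
\ee

We now follow the weak-coupling method of Simon \cite{Simon}, keeping track of the dependence of $u$ on $L$. Let $R(p)=1/(2|p|+E)$. By the Birman--Schwinger principle, $2|p|-U$ has spectrum below $-E$ if and only if the largest eigenvalue of the kernel
$$
{\cal K}(p,p')=\frac g{2\pi}\sqrt{R(p)}\;u(p-p')\sqrt{R(p')}
$$
exceeds 1. Write $u(p-p')=u(p)u(p')+\Delta(p,p')$. By (\ref{u}),
$$
|\Delta|\le\min\big(1,\,2\sqrt L\,|p|,\,2\sqrt L\,|p'|\big).
$$
It follows that
\be
\int\frac{dp\,dp'}{|p||p'|}\,|\Delta(p,p')|=O(\ell^2).\label{J}
\ee
To check this, take $|p'|\le|p|$. The region $|p|\le1$ gives $O(\ln^2L)$. For $|p|>1$ and $|p'|\le|p|/2$ we have $|\Delta|\le\min(C/p^2,2\sqrt L|p'|)$, which gives $O(\ln L)$. In the remaining region $\int|\Delta|dp'\le2\int u\,dq\le C$, which gives $O(1)$.

Put $N=\int Ru^2dp$ and $e=u\sqrt{R/N}$. Then
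$$
{\cal K}=\frac{gN}{2\pi}\,|e\ran\lan e|+{\cal K}'.
$$
By (\ref{J}) and $R\le1/(2|p|)$, the Hilbert--Schmidt norm of ${\cal K}'$ is $O(g\ell)$, and $\lan e,{\cal K}'e\ran=O(g\ell^2/N)$. The largest eigenvalue of ${\cal K}$ differs from $\lan e,{\cal K}e\ran$ by $O(\|{\cal K}'\|^2)$ when $\frac12\le gN/2\pi\le2$. In that range both numbers equal
\be
\frac{gN}{2\pi}+O(g^2\ell^2).\label{top}
\ee

It remains to compute $N=\int_0^\infty u^2dp/(p+E/2)$, which we do for $E\le\kappa^2$. By (\ref{u}), the interval $p<\kappa$ gives $\ln(2/E)-\ell+O(L^{-1/2})$. For $p>\kappa$ we may drop $E$ and, by (\ref{UT}), replace $u$ with $F(p^2+\kappa)/F(\kappa)$. The error is $O(\ell^2/L)$. Compare $F(p^2+\kappa)$ with the function
$$
\min\big\{\ell-\gamma,\ \max(0,-2\ln p-\gamma)\big\}.
$$
Their difference is $O(1)$ near $p=\sqrt\kappa$ and $p=1$, and decays as a power away from these points, up to $O(\kappa\ell)$. Its modulus therefore has a bounded integral over $p>\kappa$ with the measure $dp/p$. Hence this region gives $\ell/2+(\ell-\gamma)/6+O(1/\ell)$, and
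\be
N=\ln\frac2E-\frac\ell3-\frac\gamma6+O\Big(\frac1\ell\Big).
\ee

Define $E_*$ by $\ln(2/E_*)=2\pi/g+\ell/3+\gamma/6$, so that $E_*\ll\kappa^2$. Since $g\ell^3\to0$, the quantity (\ref{top}) is below 1 at $E=E_*e^{C/\ell}$ and above 1 at $E=E_*e^{-C/\ell}$, for a large enough $C$. The first statement, for $U_+$, bounds the right side of (\ref{low}) from below.

For the upper bound take $U=U_1$, $E=E_*e^{-C/\ell}$ and the trial function $\hat f=Ru$. Then
$$
\lan f,(2|p|+E-U_1)f\ran=N\big(1-\lan e,{\cal K}e\ran\big)<0 .
$$
In this state $\lan|z|\ran\le\|\hat f'\|/\|\hat f\|\le C/E$. In physical units $E=b^{1/2-o(1)}$, so confinement and $V-V_1$ are negligible compared with $E/\ell$. Inserting (\ref{g}) and restoring the units, we obtain the third result,
\be
\boxed{\;M_S=-2\sqrt{2b}\;\kappa^{1/3}\exp\left[-\frac{33L}{8(\ell-\gamma)}+\frac{33}{16}-\frac\gamma6\right]\Big(1+O(1/\ell)\Big).\;}\label{R3}
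\ee

\section{}

Since $\sqrt b\propto e^{L/2}$, Eq.~(\ref{R3}) suggests that the collapse begins near $\ell-\gamma=33/4$, that is, at $L\approx3.7\cdot10^3$. This is only an estimate, because the constant in the error term was not computed. We now derive strict bounds.

First let $L\ge4000$. Take $E=10\Lambda$, $2P=\kappa\sqrt{2b}$, and the LLL state with $\hat f=R(p)(1-|p|/P)$ for $|p|<P$ and $\hat f=0$ otherwise. Then
$$
S\equiv\int\hat f\,dp\ge\ln\frac{2P}E-1\ge\frac L2-\ell-3.31,\qquad \lan f,(2|p|+E)f\ran\le S .
$$
Since $\lambda\le1+w/L$, for $|q|\le2P$ we have
$$
U_T\ge U_1\ge a\big[F(\kappa+\kappa^2)-1/L\big]\ge a(\ell-\gamma-10^{-3}).
$$
The attraction is at least $S^2/2\pi$ times this bound. Thus $\lan2|p|+V\ran\le-E$ in the normalized state, provided that
$$
(\ell-\gamma-10^{-3})\Big(\frac12-\frac{\ell+3.31}L\Big)\ge\frac{33}8 .
$$
At $L=4000$ the left side exceeds $4.13$, and both factors increase with $L$. Confinement adds less than $2\sigma/E<0.2$ GeV. Hence $M_S<-2$ GeV for all $L\ge4000$.

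Now let $L=2500$, and put $\kappa'=5\kappa/6=1/5500$ and $a'=a/0.987$. For $|q_3|\ge10^{-3}$ we have $\kappa T\ge\kappa'\tau>2\cdot10^{-10}$. Repeating the proof of (\ref{den}) with the dividing point $w=e^{-30}$, we find
$$
w\lambda+\kappa Te^{-x}\ge0.987\,(w+\kappa'\tau).
$$
In this region we use (\ref{rem}) and (\ref{arc}) with $\theta=1$. For $|q_3|<10^{-3}$ we use (\ref{dV}), (\ref{Tlow}) and the same bound with $T=\tau=1$. As a result, $|V|$ is majorized by $Y'=4\pi a'/(Q^2+2b\kappa')$ plus a remainder whose integral is below $0.0006+0.0032<0.004$ GeV.

The LLL average of $Y'$ is
$$
a'\int_0^\infty\frac{e^{-x}dx}{x+\kappa'}\;\frac k2e^{-k|z|},\qquad k^2=2b(x+\kappa').
$$
Split $f$ into parts with $|p|<k$ and $|p|>k$. Bound the first part in the maximum norm and the second in the $L^2$ norm. The Schwarz inequality then gives
$$
\int\frac k2e^{-k|z|}|f|^2dz\le\Big[\frac1{2\pi}\ln\Big(1+\frac{2k}E\Big)+\frac14\Big]\lan f,(2|p|+E)f\ran .
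$$
The bracket is concave in $k^2$, and the weighted mean of $k^2$ is $2b/F(\kappa')<2b$. Hence $\lan\varphi f^\sharp,Y'\varphi f^\sharp\ran\le G\lan f,(2|p|+E)f\ran$, where
$$
G=a'F(\kappa')\Big[\frac1{2\pi}\ln\Big(1+\frac{2\sqrt{2b}}E\Big)+\frac14\Big].
$$
For $E=0.01$ GeV, using $F(\kappa')<8.04$, we get $G<0.992$. Also $a'<0.001$. Eq.~(\ref{high}) holds with $Y'$ and $a'$, so one more Schwarz inequality gives
$$
\lan\psi^\sharp,Y'\psi^\sharp\ran\le(G+a')\big(2\lan D\ran+E\big).
$$
Therefore
$$
\lan H_S\ran\ge0.014\lan|p_3|\ran+\sigma\lan|z|\ran-0.014\ {\rm GeV}.
$$
The entropies of the position and momentum distributions in one dimension sum to at least $\ln(e\pi)$ \cite{BBM}. They are at most $\ln(2e\lan|z|\ran)$ and $\ln(2e\lan|p_3|\ran)$, so $\lan|z|\ran\lan|p_3|\ran\ge\pi/4e$. The first two terms thus exceed $0.053$ GeV, and $M_S>0.03$ GeV at $L=2500$.

Let $L_c$ be the supremum of those $L$ for which $M_S\ge0$, and let $b_c$ be the corresponding field. We have shown that
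\be
\boxed{\;2500\le L_c\le4000,\qquad 10^{1084}\ {\rm GeV}^2<b_c<10^{1736}\ {\rm GeV}^2 .\;}\label{R4}
\ee

\section{}

For the path-integral Hamiltonian, Eq.~(\ref{R1}) establishes the conclusion of \cite{AOS} for the true ground state and strengthens it: the mass is strictly positive at every field. The proof uses only $\alpha_s\le\bar\alpha$, so screening is sufficient even without asymptotic freedom.

Eq.~(\ref{R2}) replaces the approximate law $1/\ln|eB|$ by
$$
M-M_0\sim-0.571\,\sqrt\sigma\;\frac{\ln\ln|eB|}{\ln|eB|},
$$
and gives the next term as well. The double logarithm comes from transverse momenta between the screening mass and $\sqrt b$. By (\ref{Phi}) it is already present in the Gaussian average of \cite{AOS}, which behaves as $-16\sqrt\pi\,\ln L/(33r_3L)$ for a longitudinal radius $r_3$.

Eqs.~(\ref{R3}) and (\ref{R4}) show the limits of this stability. With the square-root kinetic energy the average of $V$ in a fixed state still vanishes, while the lowest mass tends to $-\infty$. The collapsing state is spread logarithmically over longitudinal momenta and has $K\gg\lan D\ran$, so a single parameter $\omega$ cannot describe it. The final collapse occurs only at fields far beyond any physical ones.

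The structure of (\ref{R3}), including the power $\kappa^{1/3}$, is that of the dynamical quark mass of Miransky and Shovkovy \cite{MS}. Their covariant gap equation gives half of our leading exponent and leaves two constants undetermined. It is natural to interpret $M_S<0$ as the onset of magnetic catalysis, but (\ref{R3}) is a result for $H_S$ and not for the gap in QCD.

All results above concern neutral mesons with the one-loop interaction (\ref{V}) taken as given. Spin-spin and self-energy terms, charged mesons and baryons were not treated. We also have not proved that $M_S$ is positive at every field below $b_c$.

\end{document}
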